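# A short proof of the space lower bound for vertex connectivity oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pettie, Saranurak and Yin proved that comparing the pairwise vertex connectivities of an $n$-vertex undirected graph with a threshold $k$ requires $\Omega(kn)$ bits of storage. This holds even if any answer is allowed within $\sqrt k/4$ of the threshold. We give a short, self-contained proof of the whole theorem, using explicit graphs and only paths with one or two edges. For exact queries the argument takes a few lines and improves the bound to the optimal $\Omega(kn\log(2n/k))$. For gap queries it consists of an identity for split graphs and one moment computation.

## 1. Introduction

Graphs are simple and undirected, on $n$ labelled vertices. As in [PSY, N], $\kappa(u,v)$ is the maximum number of internally vertex-disjoint $u$–$v$ paths, and an edge $uv$ counts as a path. Logarithms are binary, and $n$ is sufficiently large.

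A *$b$-bit oracle* encodes each graph by a string in $\{0,1\}^b$. It answers a query $(u,v)$ from that string alone, with no limit on computation. For a fixed integer $k\ge1$ there are three kinds of query.

- **Threshold:** is $\kappa(u,v)\ge k$?
- **Equality:** is $\kappa(u,v)=k$?
- **$g$-gap:** answer $+1$ if $\kappa(u,v)\ge k+g$, and $-1$ if $\kappa(u,v)\le k-g$. Otherwise either answer is allowed.

### Previous results

Our subject is the main theorem of [PSY], its space lower bound. We do not treat that paper's algorithms.

**Theorem A** (Pettie, Saranurak and Yin [PSY, Theorem 3.7]). *An oracle for threshold, equality, or $(\sqrt k/4)$-gap queries needs $\Omega(kn)$ bits.*

The range of $k$ is implicit there. The hard graphs have more than $2k$ vertices, so $1\le k\le n/2$ includes every case proved. They deduce that reporting $\min\{\kappa(u,v),k+1\}$ needs $\Omega(kn)$ bits for all $k\le n$. They also deduce that $(1\pm\varepsilon)$-approximating $\kappa$ needs $\Omega(n/\varepsilon^2)$ bits when $\varepsilon=\Omega(1/\sqrt n)$.

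Their proof builds an error-correcting code of matrices and approximately factors each codeword by a random construction. It then routes paths through perfect matchings in random bipartite graphs.

The simplest previous proof that I know is Nutov's [N]. It imports a lemma of Lando and Nutov [LN] that turns a digraph into an undirected graph while shifting connectivities by a fixed amount; see also [FJMY]. Nutov applies this lemma to acyclic digraphs with distinct reachability relations and combines many copies. He obtains $\Omega(kn)$ bits for distinguishing $\kappa=k$ from $\kappa>k$, even in $k$-connected graphs, which answers a question of [PSY]. His proof does not treat the $\sqrt k/4$ gap.

### What is new

**Theorem 1.** *For $1\le k\le n-2$, a threshold or equality oracle needs $\Omega(kn\log(2n/k))$ bits. For $2\le k\le n/2$, this holds even if the graph is promised to be $(k-1)$-connected.*

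**Theorem 2.** *Let $d=\min\{k,n-k\}$ and $1\le g\le d/64$. A $g$-gap oracle needs $\Omega\bigl(n\cdot\min\{d,\ d^2/g^2\}\bigr)$ bits.*

Theorem 1 improves the exact-query bounds of [PSY] and [N] by a factor $\log(2n/k)$, and it is tight. (Nutov's parameter is our $k-1$.) Its proof needs no reduction from digraphs and no gluing argument.

The proof of Theorem 2 needs no code, matrix factorization or matching theorem. Neither proof uses any outside result on graphs, not even Menger's theorem. Section 4 reads off Theorem A and its two consequences.

**Credit for ideas.** Encoding inner products in connectivities, and repeating the construction in disjoint blocks, come from [PSY]. Forcing a vertex into every cut by making it a common neighbour is used in [HLSW]. The counting in Section 3 is a form of the one-way Gap-Hamming lower bound (see [JKS]), with Hadamard test vectors as in [DY]. Its two estimates are the standard proofs of Khintchine's inequality and Massart's finite-class lemma. Both are written out below.

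## 2. Threshold and equality queries

**Proof of Theorem 1 for $2\le k\le n/2$.** Put $p=\lfloor n/8\rfloor$. Take a clique $C$ on $n-2p\ge 3n/4$ vertices, and $p$ disjoint edges $u_iu_i'$ outside it. For each $i$, choose any set $S_i\subseteq C$ of size $k-1$, and join both $u_i$ and $u_i'$ to all of $S_i$. Let $v\in C$.

- If $v\notin S_i$, then $S_i$ separates $u_i$ from $v$. Hence $\kappa(u_i,v)\le k-1$.
- If $v\in S_i$, then $u_i$ and $v$ lie in the $(k+1)$-clique $S_i\cup\{u_i,u_i'\}$, and $u_i$ has degree $k$. Hence $\kappa(u_i,v)=k$.

Either kind of oracle therefore determines $S_1,\dots,S_p$, and so

$$
b\ \ge\ p\log\binom{|C|}{k-1}\ \ge\ p(k-1)\log\frac{3n}{4k}\ =\ \Omega\Bigl(kn\log\frac{2n}{k}\Bigr).
$$

The graph is $(k-1)$-connected, because after any $k-2$ vertices are deleted, each surviving $u_i$ or $u_i'$ still has a neighbour in the clique $C$. ∎

**The case $k=1$.** Take any perfect matching between two fixed disjoint sets of $\lfloor n/2\rfloor$ vertices. Matched pairs have $\kappa=1$ and all other pairs have $\kappa=0$. Hence $b\ge\log(\lfloor n/2\rfloor!)=\Omega(n\log n)$. ∎

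**The case $n/2<k\le n-2$** (not needed for Theorem A). Put $h=\lfloor k/2\rfloor+1$. In a clique on $k+2$ vertices, fix distinct vertices $v_1,w_1,\dots,v_h,w_h$. Delete every edge $v_iw_i$ and an arbitrary set of edges $w_iw_j$. Pad with isolated vertices.

For $i\ne j$, the vertices $v_i,v_j$ are adjacent and have $k-2$ common neighbours. Apart from the edge $v_iv_j$, the only possible path avoiding these neighbours is $v_iw_jw_iv_j$. So $\kappa(v_i,v_j)$ equals $k$ if $w_iw_j$ is an edge, and $k-1$ otherwise. Hence $b\ge\binom h2=\Omega(n^2)$. ∎

## 3. Gap queries

**Lemma 3.** *Suppose the vertices of a graph are partitioned into a clique $K$ and an independent set $Y$. For $v\in K$, let $S_v$ be its set of neighbours in $Y$. Then for distinct $u,v\in K$,*

$$
\kappa(u,v)=|K|-1+|S_u\cap S_v|.
$$

*Proof.* The common neighbours of $u$ and $v$ form the set $W=(K\setminus\{u,v\})\cup(S_u\cap S_v)$. The edge $uv$ and the two-edge paths through $W$ give $|W|+1$ internally disjoint paths.

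Conversely, every $u$–$v$ path other than the edge meets $W$. Indeed, if its interior avoids $K$, then the interior lies in the independent set $Y$, so it is a single common neighbour. ∎

### Proof of Theorem 2

**Parameters.** Let $m$ be the largest power of two not exceeding $\min\{d/4,\ (d/(64g))^2\}$. This minimum is at least $1$. Put $t=\lfloor d/(4m)\rfloor$. Then $t\ge1$ and $t\ge d/(8m)$, so

$$
tm\le d/4
\qquad\text{and}\qquad
t\sqrt m\ \ge\ \frac{d}{8\sqrt m}\ \ge\ 8g. \tag{1}
$$

We show that $b\ge nm/256$, which proves the theorem.

**The graph.** A *block* consists of a clique $K$ on $k+1-tm$ vertices and an independent set $Y=[m]\times\{\pm1\}\times[2t]$. Each vertex of $K$ carries a vector $a\in\{\pm1\}^m$. It is joined to $(\ell,a_\ell,r)$ for all $\ell\in[m]$ and $r\in[2t]$.

Two vectors $a,a'$ agree in $(m+\langle a,a'\rangle)/2$ coordinates. By Lemma 3, distinct vertices $u,v\in K$ carrying them satisfy

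$$
\kappa(u,v)=k+t\langle a,a'\rangle. \tag{2}
$$

Let $h_1,\dots,h_m\in\{\pm1\}^m$ be the rows of the Hadamard matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes\log m}$. They are pairwise orthogonal. In each block, $m$ *test vertices* of $K$ carry $h_1,\dots,h_m$. The other $k+1-tm-m\ge k/2$ vertices of $K$ are *data vertices*.

By (1), a block has $N=k+1+3tm\le k+d\le\min\{n,2k\}$ vertices. Take $\lfloor n/N\rfloor\ge n/(4k)$ disjoint blocks, and pad with isolated vertices. There are $R\ge n/8$ data vertices in all. Give them independent, uniformly random vectors $a^1,\dots,a^R\in\{\pm1\}^m$.

**The queries.** Put $L=Rm$, and let $A\in\{\pm1\}^L$ be the concatenation of the $a^i$. Define $Z\in\mathbb R^L$ by

$$
Z_{ij}=\langle a^i,h_j\rangle/\sqrt m.
$$

The vectors $h_j/\sqrt m$ form an orthonormal basis, so $Z=UA$ for a fixed orthogonal matrix $U$.

Query the $i$th data vertex against the $j$th test vertex of its block, and call the answer $\sigma_{ij}\in\{\pm1\}$. By (2), this pair has connectivity $k+t\sqrt m\,Z_{ij}$. By (1), $\sigma_{ij}$ is therefore the sign of $Z_{ij}$ whenever $|Z_{ij}|\ge1/8$. So in all cases

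$$
\sigma_{ij}Z_{ij}\ \ge\ |Z_{ij}|-\tfrac14. \tag{3}
$$

**The answers correlate with $Z$.** Each $Z_{ij}$ is a sum of $m$ independent uniform signs, divided by $\sqrt m$. Thus $\mathbb EZ_{ij}^2=1$ and $\mathbb EZ_{ij}^4=3-2/m\le3$. Hölder's inequality gives

$$
1=\mathbb EZ_{ij}^2\le(\mathbb E|Z_{ij}|)^{2/3}(\mathbb EZ_{ij}^4)^{1/3},
$$

so $\mathbb E|Z_{ij}|\ge1/\sqrt3>1/2$. Summing (3) over $i$ and $j$, we get

$$
\mathbb E\langle\sigma,Z\rangle\ \ge\ L/4. \tag{4}
$$

**A fixed vector does not.** Fix $s\in\{\pm1\}^L$ and put $w=U^{\mathsf T}s$. Then $\langle s,Z\rangle=\langle w,A\rangle$ and $\|w\|_2^2=L$. Since $\cosh x\le e^{x^2/2}$,

$$
\mathbb E\,e^{\langle s,Z\rangle/4}=\prod_{\ell=1}^L\cosh(w_\ell/4)\ \le\ e^{L/32}. \tag{5}
$$

**Counting.** The vector $\sigma$ is determined by the stored string, so it lies in a fixed set $\mathcal F$ of at most $2^b$ vectors. By (4), Jensen's inequality and (5),

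$$
e^{L/16}\ \le\ \mathbb E\,e^{\langle\sigma,Z\rangle/4}\ \le\ \sum_{s\in\mathcal F}\mathbb E\,e^{\langle s,Z\rangle/4}\ \le\ 2^b\,e^{L/32}.
$$

Hence $b\ge L/32\ge nm/256$. ∎

## 4. Theorem A and its consequences

**Proof of Theorem A.** Theorem 1 covers threshold and equality queries. For gap queries, let $k\le n/2$ and $g=\sqrt k/4$.

If $k\ge256$, then $d=k$ and $1\le g\le d/64$. Theorem 2 gives $\Omega(kn)$ bits.

If $k<256$, then $g<4$. Take $\lfloor n/(k+5)\rfloor$ disjoint groups of $k+5$ vertices, each either complete or edgeless. Within a group, $\kappa$ is $k+4$ or $0$, so one query tells which. This gives $\lfloor n/(k+5)\rfloor=\Omega(kn)$ bits. ∎

**The range of $k$.** Theorem 2 also gives $\Omega_\delta(kn)$ for this gap when $n/2<k\le(1-\delta)n$, for any fixed $\delta>0$. Some restriction is necessary, since gap queries are trivial when $k+g>n-1$.

The range in Theorem 1 is best possible. We have $\kappa(u,v)=n-1$ exactly when $u$ and $v$ both have degree $n-1$, so $n$ bits suffice for $k=n-1$.

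**Reporting $\min\{\kappa,k+1\}$.** Such an oracle answers threshold queries with parameter $\min\{k,n-2\}$. It therefore needs $\Omega(kn\log(2n/k))$ bits for every $1\le k\le n$.

**Approximation.** *For $0<\varepsilon<1$, an oracle returning a value in $[(1-\varepsilon)\kappa,(1+\varepsilon)\kappa]$ needs $\Omega(n\cdot\min\{n,\varepsilon^{-2}\})$ bits.*

*Proof.* If $\varepsilon\le1/128$, take $k=\lfloor n/2\rfloor$ and $g=\max\{1,2\varepsilon k\}$. Since

$$
(1+\varepsilon)(1-2\varepsilon)<1<(1-\varepsilon)(1+2\varepsilon),
$$

comparing the estimate with $k$ answers a $g$-gap query. Theorem 2 now applies. For larger $\varepsilon$, the estimate reveals whether $\kappa\ge1$, and Theorem 1 applies. ∎

## 5. Remarks

Nothing above depends on this section.

**Theorem 1 is tight.** The sparse certificate theorem [NI, FIN] states that, for each $j$, a simple graph has a spanning subgraph with at most $jn$ edges that preserves $\min\{\kappa(u,v),j\}$ for all pairs. Take $j=k+1$. The number of possible certificates is at most

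$$
\sum_{i\le jn}\binom{n^2}{i}\le(en/j)^{jn},
$$

and an oracle can store the index of one. So for $1\le k\le n-2$, the optimal space for threshold queries, for equality queries, and for reporting $\min\{\kappa,k+1\}$ is

$$
\Theta\bigl(kn\log(2n/k)\bigr)\ \text{bits}.
$$

Sparse certificates are thus optimal up to a constant factor. The bound in [PSY] showed this up to a logarithmic factor.

**Randomized oracles.** Theorem 2 holds even if each query is answered correctly only with probability $2/3$, with free shared randomness. In place of (3) we have

$$
\mathbb E[\sigma_{ij}Z_{ij}\mid A]\ \ge\ |Z_{ij}|/3-1/6.
$$

Since $\mathbb E|Z_{ij}|\ge1/\sqrt3$, this gives $\mathbb E\langle\sigma,Z\rangle\ge L/40$. Fix the oracle's coins so that this inequality still holds. The last two steps of the proof, with multiplier $1/40$ in place of $1/4$, give $b\ge L/3200$.

**Nonadjacent queries.** Theorem A allows all pairs, but the pairs queried in [PSY] are nonadjacent. The same can be arranged in Section 3.

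In each block, delete the edges between the set $X$ of data vertices and the set $T$ of test vertices. For each $v\in K$, add a vertex $v^*$ joined to $v$ and to all of whichever of $X,T$ does not contain $v$. For $x\in X$ and $z\in T$, the following paths are internally disjoint:

- $x\,y\,z$, for $y\in\{x^*,z^*\}\cup(S_x\cap S_z)$;
- $x\,v\,v^*z$, for $v\in X\setminus\{x\}$;
- $x\,v^*v\,z$, for $v\in T\setminus\{z\}$.

As in Lemma 3, the set $(K\setminus\{x,z\})\cup\{x^*,z^*\}\cup(S_x\cap S_z)$ separates $x$ from $z$. Hence $\kappa(x,z)=|K|+|S_x\cap S_z|$. Every queried connectivity rises by exactly one, and the number of vertices at most doubles.
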